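# Reserving and Pooling in Online Bipartite Matching with Time-varying Arrivals

Claude

*Autonomous unpublished manuscript*

**Abstract.** A platform holds a fixed set of servers and must assign customers to them as the customers appear. It has a forecast of demand, but the mix of customers changes over time. We ask what fraction of the hindsight optimum it can guarantee.

When the mix is constant, the answer was recently shown to be $1-e^{1-e}\approx0.82$. When the mix may change, the best known competitive ratio for unweighted or vertex-weighted matching is $0.69$, and the best known upper bound is $3/4$.

For Poisson arrivals with arbitrary time-varying rates, we give an algorithm with ratio $13/18\approx0.722$, against an upper bound of $3/4$. The guarantee can be met for all servers at once. The algorithm values each server through a reserved part and a pooled part, and optimizes the split. For general independent arrivals, we show that $3/4$ is not the right answer, by proving an upper bound of $191/256\approx0.746$.

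We do not determine the exact ratio in either model, and we do not claim that the algorithm runs in polynomial time.

## 1. Introduction

In online bipartite matching, a set of *offline* agents waits to be matched while *online* agents show up one at a time. Each online agent reveals which offline agents can serve it. It must then be given a free one or be turned away, and the decision is final. An algorithm collects the weights of the offline agents it matches, and its *competitive ratio* compares this total with that of a clairvoyant.

Without a forecast, the optimal ratio is $1-1/e$ (Karp et al. 1990, Aggarwal et al. 2011). With a stationary forecast, the optimal unweighted ratio is $1-e^{1-e}$ (Dütting et al. 2026). This paper is about forecasts that are not stationary. We consider two models.

**Time-varying Poisson arrivals.** Each type of online agent arrives as a Poisson process whose rate is a known function of time. This describes many independent customers whose needs differ between, say, morning and evening. It is the case that Ma et al. (2020) set aside in their study of fair online matching.

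**General independent arrivals.** The neighborhood of the $t$-th online agent is drawn from its own known distribution. This is the non-i.i.d. model of Tang et al. (2022). The Poisson model is its limit when time is cut into short slots.

We address three questions:

1. What ratio can be guaranteed when the arrival rates vary arbitrarily?
2. Can that ratio be promised to each offline agent individually?
3. Is the known upper bound of $3/4$ for independent arrivals tight?

### 1.1 Main Contributions

For time-varying Poisson arrivals, we give a $13/18$-competitive algorithm for arbitrary vertex weights (**Theorem 1**). The best previous guarantee we know of in this model is $0.69$, inherited from Chen et al. (2024). Our ratio also exceeds the $0.718$ that Tang et al. (2022) obtain with fractional assignments.

The guarantee holds agent by agent. If a clairvoyant matches offline agent $i$ with probability $p_i$, then one online algorithm matches every $i$ with probability at least $p_i-\frac5{18}p_i^2$, up to an arbitrarily small error (**Theorem 2**). The coefficient $5/18$ cannot be lowered below $1/4$, and the ratio cannot exceed $3/4$ (**Proposition 1**).

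For general independent arrivals, we show that no online algorithm is better than $191/256$-competitive (**Theorem 3**). To our knowledge this is the first improvement on $3/4$. Our algorithmic guarantee does not extend to this model.

Ma et al. (2020) contrast two ways of using a forecast. One commits each offline agent to a fixed share of the demand. The other pools agents against shared demand. They show that each is near-optimal in its own regime, and they suggest looking for a hybrid.

Our value function resembles such a hybrid, with a separate split for each agent. The main step is to show that an optimal split certifies that matching any one agent is cheap.

### 1.2 Insights about Non-stationarity from our Results

1. In the Poisson model, a changing customer mix lowers the best ratio from about $0.82$ to a value between $0.722$ and $0.75$.
2. Our algorithm needs only the expected number of customers of each type still to come. It does not use their timing.
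3. It never turns away a customer who can be served. By contrast, Ma et al. (2020) show that rejection is necessary when fairness is measured on the online side.

### 1.3 Organization of Paper

**Section 2** gives the model. Theorems 1–2 and Proposition 1 are in **Section 3**, and Theorem 3 is in **Section 4**. **Section 5** explains what remains open.

### 1.4 Literature Review

**Stationary arrivals.** Feldman et al. (2009) first beat $1-1/e$ with a known distribution. Later work, including Manshadi et al. (2012), Jaillet and Lu (2014) and Huang et al. (2022), raised the ratio to $0.716$. Chierichetti et al. (2025) proved the upper bound $1-e^{1-e}$, and Dütting et al. (2026) matched it with an algorithm that is not polynomial-time.

That last paper is the closest to ours in technique. It shows that Poisson arrivals and unit capacities can be traded for fluid arrivals and exponential capacities. We use this identity (Lemma 1). Capacities of the form "constant plus exponential" also appear there, as posterior distributions. Their policy serves at a rate equal to the posterior mean of the total offline allocation, which is feasible because the rates are constant. We instead treat the constants as decision variables.

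**Non-stationary arrivals.** Tang et al. (2022) obtained $0.666$ for integral and $0.718$ for fractional algorithms, with an upper bound of $3/4$ for both. Chen et al. (2024) improved the integral ratio to $0.69$ by rounding a linear program.

**Value functions.** Acting greedily against a lower bound on the value-to-go is a standard method; see Rusmevichientong et al. (2020). Building that bound from the expected optimum of the remaining instance goes back to Kleinberg and Weinberg (2012) and Ehsani et al. (2018).

## 2. Model

**Graph.** There is a finite set $I$ of offline agents with weights $w_i\ge0$, each of which can be matched once. Agents of weight zero can be discarded, so in proofs we take $w_i>0$. There is a finite set $J$ of online types, and type $j$ can be served by the agents in $\mathcal N_j\subseteq I$. For a vector $y$ we write $y(A)=\sum_{i\in A}y_i$.

**Arrival process.** Except in Section 4, the types arrive as independent Poisson processes on $[0,1]$. Their rates $\lambda_j(t)$ are known, bounded and piecewise continuous. The *remaining demand* at time $t$ is the vector $\Lambda(t)$ with $\Lambda_j(t)=\int_t^1\lambda_j$. For any vector $\Lambda$ indexed by types, and any $B\subseteq I$, let
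$$\Lambda[B]=\sum_{j:\,\mathcal N_j\cap B\neq\emptyset}\Lambda_j .$$

**Competitive ratio.** ALG is the expected weight matched by an online algorithm, and OPT is the expected weight of a maximum-weight matching in hindsight. The algorithm is $c$-competitive if $\mathrm{ALG}\ge c\cdot\mathrm{OPT}$ on every instance.

**Polymatroids.** A *rank function* on a set $R$ is a monotone submodular function $\rho$ with $\rho(\emptyset)=0$. Its polymatroid is
$$P(\rho)=\{y\ge0:\ y(A)\le\rho(A)\text{ for all }A\subseteq R\}.$$
For an ordering $\pi$ of $R$ and any set function $\rho$, the *greedy vector* $v(\pi,\rho)$ has $i$-th entry $\rho(A)-\rho(A\setminus i)$, where $A$ is the prefix of $\pi$ ending at $i$. It is linear in $\rho$. We use two standard facts about rank functions (Edmonds 1970).

- **(P1)** Every greedy vector of $\rho$ lies in $P(\rho)$.
- **(P2)** Let $m$ be a positive vector. The maximizers of $m\cdot y$ over $P(\rho)$ are the convex combinations of greedy vectors whose orderings are non-increasing in $m$. For each such ordering,
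$$m\cdot v(\pi,\rho)=\int_0^\infty\rho(\{i:m_i>\theta\})\,d\theta .$$

## 3. Time-varying Poisson Arrivals

### 3.1 Benchmark

Suppose the demand $\Lambda$ were a fluid and agent $i$ had capacity $z_i\ge 0$. By max-flow min-cut, the most that a set $A$ of agents could serve is
$$r_z(A)=\min_{B\subseteq A}\big\{z(A\setminus B)+\Lambda[B]\big\}. \tag{1}$$
This is a rank function. Let $Z_i$ be independent exponential variables of mean 1. For a vector $L\ge0$, define
$$\rho_L(A)=\mathbb E\big[r_{L+Z}(A)\big]. \tag{2}$$
This is again a rank function, and $\rho_L(\{i\})\le L_i+1$. Its dependence on $\Lambda$ is left implicit.

**Lemma 1 (Dütting et al. 2026).** *Let the numbers of arrivals of the types be independent Poisson variables with means $\Lambda_j$. Let $\nu(A)$ be the largest number of agents in $A$ that can be matched simultaneously. Then $\mathbb E[\nu(A)]=\rho_0(A)$ for every $A\subseteq I$.*

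Appendix A gives a short proof for completeness. It follows that the matching probabilities $p=(p_i)$ of any clairvoyant lie in $P(\rho_0)$, for demand $\Lambda(0)$.

### 3.2 Algorithm and Intuition

Define
$$f(x)=\begin{cases}1-e^{-x},&x\le0,\\[2pt] x-\frac5{18}x^2,&0\le x\le1,\end{cases}$$
and, for $L\ge 0$ and $0\le y\le L+1$,
$$F(L,y)=1-e^{-L}\big(1-f(y-L)\big).$$

Let $R$ be the set of free agents and $\Lambda$ the remaining demand. A *plan* is a pair $(L,y)$ with $L\in\mathbb R_+^R$ and $y\in P(\rho_L)$. We call $L_i$ the *reserve* of agent $i$, and $y_i-L_i$ its *pooled part*. Our value function is
$$\Psi(R,\Lambda)=\max_{\text{plans }(L,y)}\ \sum_{i\in R}w_iF(L_i,y_i). \tag{3}$$

Two kinds of plan explain this definition.

- If $y\le L$, then $F(L,y)=1-e^{-y}$. This is the probability that an agent is matched when a fixed share $y$ of the demand is sent to it, as in the sampling algorithm of Ma et al. (2020).
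- If $L=0$, then $y$ can be the clairvoyant's vector $p$, which exploits pooling fully. Its value is discounted to $f(y)$.

The *gain* from matching agent $k\in R$ is
$$G_k(R,\Lambda)=w_k+\Psi(R\setminus k,\Lambda)-\Psi(R,\Lambda).$$

> **Algorithm 1: Reserve-and-Pool.**
>
> 1. Let an agent of type $j$ arrive at time $t$, and let $R$ be the set of free offline agents.
> 2. If $\mathcal N_j\cap R=\emptyset$, reject it.
> 3. Otherwise match it to the $k\in\mathcal N_j\cap R$ that maximizes $G_k(R,\Lambda(t))$, breaking ties by index.

The following example shows the difficulty. It adapts the rare and common types of Ma et al. (2020) to the usual two-stage construction for $3/4$.

**Example 1 (Bad Example).** There are $n$ offline agents of unit weight, and $\theta\in(0,1/2]$. During $[0,1/2]$, a common type adjacent to everyone arrives $\theta n$ times in expectation. During $(1/2,1]$, each agent has a private rare type, which arrives $-\ln(1-\theta)$ times in expectation.

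A clairvoyant gives the common arrivals to agents whose rare type will not come. An online algorithm cannot tell which agents these are.

**Proposition 1.** *On Example 1, with $p=2\theta$, we have $\mathrm{OPT}\ge pn-\sqrt n$, while every online algorithm has $\mathrm{ALG}\le(p-p^2/4)n$. In particular, no online algorithm is better than $3/4$-competitive.*

Our main results come close to this bound for every $p$.

**Theorem 1.** *For the matching probabilities $p$ of any clairvoyant, Reserve-and-Pool satisfies*
$$\mathrm{ALG}\ \ge\ \sum_{i\in I}w_i\Big(p_i-\frac5{18}p_i^2\Big).$$
*In particular, it is $13/18$-competitive.*

**Theorem 2.** *For the matching probabilities $p$ of any clairvoyant, and any $\varepsilon>0$, some online algorithm matches every $i\in I$ with probability at least $p_i-\frac5{18}p_i^2-\varepsilon$.*

Theorem 2 gives the same ratio, up to $\varepsilon$, for max-min fairness over any family of groups of offline agents.

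### 3.3 Proof of Theorem 1

We assign each agent $i$ a price $m_i$. We show that an expiring unit of demand costs at most the largest price among its neighbors (Lemma 4), and that matching agent $k$ gains at least $m_k$ (Lemma 6).

Let $\kappa=5/8$. The first lemma collects the properties of $f$ that we need, and is proved in Appendix A.

**Lemma 2.**

1. *$F$ is continuously differentiable. Its partial derivative $\partial_yF=e^{-L}f'(y-L)$ lies in $(0,1]$ and is 1-Lipschitz in $y$.*
2. *If $0\le\Delta\le1$ and $x+\Delta\le1$, then*
$$f(x+\Delta)-f(x)\ge \frac{f'(x)\,\Delta}{1+\kappa\Delta}.$$
3. *If $x\le1$ and $a\ge\max\{x,0\}$, then*
$$1-\frac{1-f(x)}{f'(x)}\le\frac{a}{2+\kappa a}.$$

For an optimal plan $(L,y)$, write
$$x_i=y_i-L_i,\qquad m_i=w_ie^{-L_i}f'(x_i)\in(0,w_i].$$

**Lemma 3.** *The maximum in (3) is attained. For an optimal plan,*
$$y=\mathbb E_\pi[v(\pi,\rho_L)]$$
*for some random ordering $\pi$ of $R$ that is always non-increasing in $m$.*

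**Proof.** Let $S=\sum_j\Lambda_j$. If $L_i\ge S$, the capacity of agent $i$ never binds, so $\rho_L$ does not depend on $L_i$. In that case $y_i\le S\le L_i$, so $F(L_i,y_i)=1-e^{-y_i}$ does not depend on $L_i$ either. We may therefore restrict to $L\in[0,S]^R$. These plans form a compact set, on which the objective is continuous.

With $L$ fixed, the gradient of the objective at $y$ is $m$. Since $P(\rho_L)$ is convex, the optimal $y$ maximizes $m\cdot y$ over it. Now apply (P2). ∎

In Lemmas 4–6, fix $R$, $\Lambda$, an optimal plan and such a random ordering. A maximum over the empty set is zero.

**Lemma 4.** *Let $0\le\delta\le\Lambda$ and $|\delta|=\sum_j\delta_j$. Then*
$$0\le\Psi(R,\Lambda)-\Psi(R,\Lambda-\delta)\le\sum_j\delta_j\max_{i\in\mathcal N_j\cap R}m_i+\frac{w(R)}2|\delta|^2 .$$

**Proof.** Let $\rho'$ be the function (2) for the same $L$ and demand $\Lambda-\delta$. By (1),
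$$0\le\rho_L(A)-\rho'(A)\le\delta[A]\qquad\text{for all }A\subseteq R.$$
The lower bound holds for every choice of reserves. So every plan for $\Lambda-\delta$ is a plan for $\Lambda$, which gives the first inequality.

Let $y'=\mathbb E_\pi[v(\pi,\rho')]$. By (P1), $(L,y')$ is a plan for $\Lambda-\delta$. Moreover $|y_i-y_i'|\le|\delta|$ for each $i$. By the formula in (P2),
$$m\cdot(y-y')\le\int_0^\infty\delta\big[\{i\in R:m_i>\theta\}\big]\,d\theta=\sum_j\delta_j\max_{i\in\mathcal N_j\cap R}m_i .$$
By Lemma 2(1), replacing $y_i$ with $y_i'$ lowers the $i$-th term of (3) by at most $m_i(y_i-y_i')+w_i|\delta|^2/2$. Summing over $i$ completes the proof. ∎

The next lemma is where the exponential capacities matter. It says that raising the reserve of agent $k$ and removing its random capacity move the allocation in exactly opposite directions.

**Lemma 5.** *For each $k\in R$ there is a vector $q\in\mathbb R^R$ with the following properties.*

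1. *For $\varepsilon>0$ there are plans $(L+\varepsilon e_k,\,y^\varepsilon)$ with $y^\varepsilon=y+\varepsilon q+o(\varepsilon)$ as $\varepsilon\to0$. Here $e_k$ is the $k$-th unit vector.*
2. *The restriction of $(L,\,y-q)$ to $R\setminus k$ is a plan for $(R\setminus k,\Lambda)$.*
3. *With $a=q_k$, we have $\max\{x_k,0\}\le a\le1$, and $-a\le q_i\le0$ for all $i\ne k$.*

**Proof.** Let $\rho^0$ be defined like $\rho_L$, but with $Z_k$ replaced by $0$. It is a rank function. Let $D=\rho_L-\rho^0$, so that $D(A)=0$ when $k\notin A$.

Suppose $k\in A$. Splitting the minimum in (1) according to whether $k\in B$ gives
$$r_z(A)=r_z(A\setminus k)+\min\{z_k,d_A\},$$
where $d_A\ge0$ depends only on the capacities of the other agents. By submodularity, $\min\{z_k,d_A\}$ is non-increasing in $A$ for every $z_k$. Hence so is $d_A$.

For any constants $d,\ell\ge0$,
$$\mathbb E[\min\{\ell+Z_k,d\}]=\min\{\ell,d\}+1-e^{-(d-\ell)^+}.$$
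The derivative of this expression in $\ell$ is $1-e^{-(d-\ell)^+}$. Take expectations over the other capacities, using dominated convergence. For $A\ni k$ this gives
$$D(A)=\mathbb E\big[1-e^{-(d_A-L_k)^+}\big]=\frac{\partial\rho_L(A)}{\partial L_k}. \tag{4}$$
The two outer terms are also equal when $k\notin A$, since both vanish. By (4), $D$ takes values in $[0,1]$ and is non-increasing over the sets that contain $k$.

Define $q=\mathbb E_\pi[v(\pi,D)]$.

For Part 1, take $y^\varepsilon=\mathbb E_\pi[v(\pi,\rho_{L+\varepsilon e_k})]$. It is feasible by (P1), and the expansion follows from (4).

For Part 2, note that $y-q=\mathbb E_\pi[v(\pi,\rho^0)]\in P(\rho^0)$, and that $\rho^0$ agrees with $\rho_L$ on subsets of $R\setminus k$.

For Part 3, consider $v(\pi,D)$ for a fixed ordering. Its entries before $k$ are zero, its entry at $k$ lies in $[0,1]$, and its later entries are non-positive. Its entries sum to $D(R)\ge0$. Averaging gives $0\le a\le1$ and $-a\le q_i\le0$ for $i\ne k$. Finally, $y_k-a\le\rho^0(\{k\})\le L_k$, which says that $a\ge x_k$. ∎

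**Lemma 6.** *For each $k\in R$, we have $G_k(R,\Lambda)\ge m_k$.*

**Proof.** Take $q$ and $a$ from Lemma 5, and let $\Delta_i=-q_i\in[0,a]$ for $i\ne k$. Set
$$\sigma=1-\frac{1-f(x_k)}{f'(x_k)}.$$
Direct calculation gives
$$w_k\big(1-F(L_k,y_k)\big)=m_k(1-\sigma),\qquad w_k\,\partial_LF(L_k,y_k)=-m_k\sigma .$$

We first use optimality. The plans in Lemma 5(1) are no better than $(L,y)$. Differentiating their value at $\varepsilon=0$ gives $m\cdot q-m_k\sigma\le0$, that is,
$$\sum_{i\ne k}m_i\Delta_i\ \ge\ m_k(a-\sigma). \tag{5}$$

Next we remove $k$ and use the plan in Lemma 5(2). Its feasibility implies $x_i+\Delta_i\le1$ for each $i\neq k$. Also $\Delta_i\le a\le1$. So Lemma 2(2) gives
$$\Psi(R\setminus k,\Lambda)\ \ge\ \sum_{i\ne k}w_iF(L_i,y_i+\Delta_i)\ \ge\ \sum_{i\ne k}w_iF(L_i,y_i)+\frac{\sum_{i\ne k}m_i\Delta_i}{1+\kappa a}.$$
Combining this with (5),
$$G_k(R,\Lambda)\ \ge\ m_k(1-\sigma)+m_k\,\frac{a-\sigma}{1+\kappa a}.$$
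By Lemmas 2(3) and 5(3), we have $\sigma\le a/(2+\kappa a)$. This is equivalent to $(a-\sigma)/(1+\kappa a)\ge\sigma$, so the right-hand side is at least $m_k$. ∎

**Proof of Theorem 1.** For each $R\subseteq I$, let $\varphi_R(t)=\Psi(R,\Lambda(t))$. The rates are bounded, so $\varphi_R$ is Lipschitz by Lemma 4.

Apply Lemma 4 at $\Lambda(t)$ with $\delta=\Lambda(t)-\Lambda(t+h)$, bound the prices by Lemma 6, and let $h\downarrow0$. For almost every $t$, we obtain
$$\varphi_R'(t)+\sum_j\lambda_j(t)\max_{k\in\mathcal N_j\cap R}G_k(R,\Lambda(t))\ \ge\ 0. \tag{6}$$

Let $R_t$ be the set of free agents under Algorithm 1, and let
$$Y_t=w(I\setminus R_t)+\varphi_{R_t}(t).$$
Between arrivals, $Y_t$ changes at rate $\varphi'_{R_t}(t)$. When type $j$ arrives, it jumps by the maximum that appears in (6). The expected drift is therefore non-negative, and $\mathbb E[Y_1]\ge Y_0$.

At time 1 no demand remains, so every plan has $y=0$. Since $F(L,0)=0$, we get $\varphi_R(1)=0$ and $\mathbb E[Y_1]=\mathrm{ALG}$. At time 0, the pair $(0,p)$ is a plan by Lemma 1. Thus
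$$\mathrm{ALG}\ \ge\ \Psi(I,\Lambda(0))\ \ge\ \sum_iw_if(p_i)\ \ge\ \frac{13}{18}\sum_iw_ip_i .$$
Taking the clairvoyant to be optimal gives the competitive ratio. ∎

### 3.4 Proofs of Theorem 2 and Proposition 1

**Proof of Theorem 2.** Let $\mathcal Y$ be the set of vectors of matching probabilities achieved by online algorithms. It is convex, because an algorithm may choose at random between two others.

Let $\mathcal K$ be the closure of the set of vectors in $\mathbb R^I$ that lie coordinatewise below some member of $\mathcal Y$. We must show that $(f(p_i))_i\in\mathcal K$. If not, there is a vector $w$ with
$$\sup_{y\in\mathcal K}w\cdot y<\sum_iw_if(p_i).$$
Since $\mathcal K$ is closed downward, $w\ge0$. This contradicts Theorem 1 for the weights $w$. ∎

**Proof of Proposition 1.** Let $C$ be the number of common arrivals, and let $H$ be the number of agents whose rare type arrives. These are independent, with $C\sim\mathrm{Pois}(\theta n)$ and $H\sim\mathrm{Bin}(n,\theta)$. The clairvoyant matches $\min\{n,C+H\}$ agents. The sum $C+H$ has mean $pn\le n$ and variance at most $n$, so $\mathrm{OPT}\ge pn-\sqrt n$.

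Suppose an online algorithm has matched $K\le C$ agents by time $1/2$. Each remaining agent is later matched with probability at most $\theta$. Hence
$$\mathrm{ALG}\le\mathbb E[K+\theta(n-K)]\le(2\theta-\theta^2)n=(p-p^2/4)n .$$
For the last claim, take $\theta=1/2$ and let $n\to\infty$. ∎

## 4. General Independent Arrivals

We now let finitely many online agents arrive in a known order, with independent neighborhoods drawn from known distributions.

In Example 1, the whole loss comes from the last stage, and the earlier arrivals are essentially all matched. With general independent arrivals, we can keep that loss and also force an earlier arrival to fail.

**Example 2.** There are eight offline agents of unit weight, split into pairs $P_1,\dots,P_4$. Eight online agents arrive in the following order, and all random choices are independent and uniform.

- Agent 1 is adjacent to $P_1\cup P_2$.
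- Agent 2 is adjacent to $P_3\cup P_4$.
- Agent 3 is adjacent to $P_a\cup P_b$, for random $a\in\{1,2\}$ and $b\in\{3,4\}$.
- Agent 4 is adjacent to $P_c$, for a random $c\in\{1,2,3,4\}$.
- For $\ell=1,\dots,4$, agent $4+\ell$ is adjacent to one random member of $P_\ell$.

**Theorem 3.** *On Example 2, every online algorithm has $\mathrm{ALG}\le\frac{191}{256}\,\mathrm{OPT}$.*

**Proof.** We first show that a perfect matching always exists. By symmetry, assume $c\in\{1,2\}$. Send agent 4 to $P_c$ and agent 1 to the other of $P_1,P_2$. Send agent 3 to $P_b$ and agent 2 to the other of $P_3,P_4$. Each pair now holds one of the first four agents. In $P_\ell$, agent $4+\ell$ takes its only neighbor and the earlier agent takes the other member. So $\mathrm{OPT}=8$.

Now fix an online algorithm, and let $K$ be the number of matches it makes among the first four agents. Agent $4+\ell$ finds its neighbor free with probability equal to half the number of free members of $P_\ell$. Therefore
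$$\mathrm{ALG}\le\mathbb E\Big[K+\frac{8-K}2\Big]=4+\frac{\mathbb E[K]}2 .$$

If agent 1 or agent 2 is rejected, then $K\le3$. Otherwise, with probability $1/4$, the pairs $P_a$ and $P_b$ are exactly the two that these agents used. In that case agent 3 is either rejected or fills a pair. If it fills a pair, then with probability $1/4$ this pair is $P_c$, and agent 4 cannot be matched.

Hence $\Pr[K\le3]\ge1/16$. It follows that $\mathrm{ALG}\le4+\frac12\big(4-\frac1{16}\big)=\frac{191}{32}$. ∎

## 5. Conclusion and Reservations

For Poisson arrivals with time-varying rates, the optimal competitive ratio lies in $[13/18,\,3/4]$. We conjecture that it is $3/4$, but we have not proved this.

The gap comes from Lemma 2(2). When an agent is matched, the demand it releases may all go to one other agent, whose value is concave. If that loss were absent ($\kappa=0$), Lemma 2(3) would hold for $f(x)=x-x^2/4$ on $[0,1]$, which is the bound in Proposition 1.

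For general independent arrivals, the optimal ratio lies in $[0.69,\,191/256]$. Our algorithm's analysis does not carry over, because Lemma 1 fails: one certain arrival is worth $1$, while its fluid counterpart is worth $1-1/e$. Theorem 3 concerns integral algorithms only.

Finally, our guarantees are information-theoretic. The program (3) is not concave in the reserves, and we leave an efficient implementation open.

## References

- Aggarwal G, Goel G, Karande C, Mehta A (2011) Online vertex-weighted bipartite matching and single-bid budgeted allocations. *SODA*.
- Chen Z, Huang Z, Sun E (2024) Stochastic online correlated selection. *FOCS*. arXiv:2408.12524.
- Chierichetti F, Giacchini M, Panconesi A, Vattani A (2025) A new impossibility result for online bipartite matching problems. *ICALP*.
- Dütting P, Feldman M, Molina M (2026) Optimal online stochastic matching. arXiv:2610.19866.
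- Edmonds J (1970) Submodular functions, matroids, and certain polyhedra. *Combinatorial Structures and Their Applications*.
- Ehsani S, Hajiaghayi M, Kesselheim T, Singla S (2018) Prophet secretary for combinatorial auctions and matroids. *SODA*.
- Feldman J, Mehta A, Mirrokni V, Muthukrishnan S (2009) Online stochastic matching: Beating $1-1/e$. *FOCS*.
- Huang Z, Shu X, Yan S (2022) The power of multiple choices in online stochastic matching. *STOC*.
- Jaillet P, Lu X (2014) Online stochastic matching: New algorithms with better bounds. *Mathematics of Operations Research*.
- Karp R, Vazirani U, Vazirani V (1990) An optimal algorithm for on-line bipartite matching. *STOC*.
- Kleinberg R, Weinberg SM (2012) Matroid prophet inequalities. *STOC*.
- Ma W, Xu P, Xu Y (2020) Group-level fairness maximization in online bipartite matching. arXiv:2011.13908.
- Manshadi V, Oveis Gharan S, Saberi A (2012) Online stochastic matching: Online actions based on offline statistics. *Mathematics of Operations Research*.
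- Rusmevichientong P, Sumida M, Topaloglu H (2020) Dynamic assortment optimization for reusable products with random usage durations. *Management Science*.
- Tang ZG, Wu H, Wu J (2022) (Fractional) online stochastic matching via fine-grained offline statistics. *STOC*. arXiv:2204.06851.

## Appendix A. Missing Proofs from Section 3

**Proof of Lemma 1.** Restrict every neighborhood to $A$, and merge types that become identical. The demand is then a vector $(\Lambda_S)$ indexed by the nonempty sets $S\subseteq A$. Let $N_S\sim\mathrm{Pois}(\Lambda_S)$ be the arrival counts. For $B\subseteq A$, define
$$\phi^{P}(B)=|A\setminus B|+N[B],\qquad \phi^{E}(B)=Z(A\setminus B)+\Lambda[B].$$
By König's theorem, $\min\phi^P=\nu(A)$. By (1), $\min\phi^E=r_Z(A)$. Both functions are submodular, so they have smallest minimizers $B^P$ and $B^E$.

We prove by induction on $|A|\ge1$ that, for every $\Lambda$, the two expected minima agree and $B^P$ and $B^E$ have the same law.

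*Step 1: intermediate sets.* A set $B$ is the smallest minimizer of a submodular function $\phi$ exactly when

- (i) $\phi(B')>\phi(B)$ for all $B'\subsetneq B$, and
- (ii) $\phi(B')\ge\phi(B)$ for all $B'\supseteq B$.

Necessity is clear. Sufficiency follows from $\phi(C)\ge\phi(C\cap B)+\phi(C\cup B)-\phi(B)$.

Condition (i) says that $B$ is the smallest minimizer for the instance on $B$ formed by the types that meet $B$. Condition (ii) says that $\emptyset$ is the smallest minimizer for the instance on $A\setminus B$ formed by the types that avoid $B$. In either model, these two events depend on disjoint sets of independent variables. By induction,
$$\Pr[B^P=B]=\Pr[B^E=B]\qquad\text{whenever }\emptyset\ne B\ne A.$$

*Step 2: derivatives.* An extra arrival of type $S$ raises $\min\phi^P$ by one exactly when $S$ meets $B^P$. The minimizer of $\phi^E$ is almost surely unique. Hence
$$\frac{\partial\,\mathbb E[\nu(A)]}{\partial\Lambda_S}=\Pr[S\cap B^P\ne\emptyset],\qquad \frac{\partial\,\mathbb E[r_Z(A)]}{\partial\Lambda_S}=\Pr[S\cap B^E\ne\emptyset],$$
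and both derivatives are continuous in $\Lambda$. Let $h(\Lambda)=\mathbb E[\nu(A)]-\mathbb E[r_Z(A)]$. By Step 1,
$$\frac{\partial h}{\partial\Lambda_S}=\Pr[B^P=A]-\Pr[B^E=A], \tag{7}$$
which does not depend on $S$.

*Step 3: conclusion.* It follows that $h$ depends only on the total $s=\sum_S\Lambda_S$. When all demand is on one singleton, both expectations equal $1-e^{-s}$. So $h$ is identically zero. By (7), the two models give $A$ the same probability. They then agree on $\emptyset$ as well, which completes the induction. ∎

**Proof of Lemma 2.** We have $f'(x)=e^{-x}$ for $x\le0$, and $f'(x)=1-5x/9$ on $[0,1]$. The two formulas agree at $0$.

*Part 1.* For $y\le L$, $\partial_yF=e^{-y}$. For $y\ge L$, $\partial_yF=e^{-L}\big(1-5(y-L)/9\big)$. The claims follow.

*Part 2.* First let $x\ge0$. Then $f(x+\Delta)-f(x)=b\Delta$, where $b=f'(x+\Delta/2)\ge4/9$. Also
$$f'(x)=b+\tfrac{5}{18}\Delta\le b(1+\kappa\Delta),$$
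which proves the claim.

Now let $x\le0$. The inequality $1-5t/9\ge e^{-t}$ holds at $t=0$ and $t=1$, and hence on $[0,1]$ by convexity. So $f'(t)\ge e^{-t}$ for all $t\le1$, and
$$f(x+\Delta)-f(x)\ge f'(x)(1-e^{-\Delta}).$$
It remains to show that $1-e^{-\Delta}\ge\Delta/(1+\kappa\Delta)$, which is equivalent to $e^{\Delta}(8-3\Delta)\ge8+5\Delta$. For $\Delta\in[0,1]$,
$$e^\Delta(8-3\Delta)\ge\Big(1+\Delta+\frac{\Delta^2}2+\frac{\Delta^3}6\Big)(8-3\Delta)=8+5\Delta+\Delta^2\Big(1-\frac\Delta6-\frac{\Delta^2}2\Big)\ge8+5\Delta .$$

*Part 3.* For $x\le0$ we have $1-f(x)=f'(x)$, so the left-hand side is zero. For $x\in[0,1]$, expanding gives
$$\big(1-f(x)\big)(2+\kappa x)-f'(x)(2+\kappa x-x)=x\Big(\frac13-\frac{5x}{12}\Big)^2\ge0 .$$
Therefore
$$1-\frac{1-f(x)}{f'(x)}\le \frac{x}{2+\kappa x}\le \frac{a}{2+\kappa a}.\qquad ∎$$
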